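\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Nb}{\overline{N}_1}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}

\title{\textbf{The Kato--Kuzumaki properties of power series fields in positive characteristic}}
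\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textbf{R\'esum\'e.} Soit $K$ le corps des fractions d'un anneau local hens\'elien excellent int\`egre, de caract\'eristique $p>0$, de dimension quelconque et \`a corps r\'esiduel fini ou alg\'ebriquement clos. Nous prouvons que $K$ v\'erifie, hors de $p$, les propri\'et\'es $C_i^0$ et $C_i^1$ pr\'edites par Kato et Kuzumaki.

\medskip
\noindent\textbf{Abstract.} Let $K$ be the fraction field of an excellent henselian local domain of characteristic $p>0$ and of any dimension, with finite or algebraically closed residue field. We prove that $K$ has, away from $p$, the properties $C_i^0$ and $C_i^1$ predicted by Kato and Kuzumaki, and that its perfect closure has them without restriction. For example, $\mathbb{F}_p((x_1,\dots,x_n))$ is $C_{n+1}^0$ and $C_n^1$ away from $p$, and the perfect closure of $\overline{\mathbb{F}}_p((x,y))$ is $C_i^q$ whenever $i+q=2$. The main tool is a Hensel lemma for zero-cycles whose precision does not depend on the cycle. It rests on correspondences that decrease heights and on the Brian\c{c}on--Skoda theorem in the absolute integral closure.
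}

\section*{Introduction}

In their 1986 paper \cite{KK}, Kato and Kuzumaki proposed to read the cohomological dimension of a field from its hypersurfaces of low degree. Rational points are not suited to this purpose, so they replaced them with norms in Milnor $K$-theory.

For a scheme $X$ of finite type over a field $L$, let $N_q(X/L)\subseteq K_q^M(L)$ be the subgroup generated by the norms from the finite extensions $L'/L$ with $X(L')\neq\emptyset$. The field $L$ is called $C_i^q$ if the quotient $K_q^M(L')/N_q(X/L')$ vanishes for every finite extension $L'/L$ and every hypersurface $X\subseteq\PP^m_{L'}$ of degree $d$ with $d^i\le m$. It is $C_i^q$ \emph{away from $p$} if each such quotient is killed by a power of $p$. Thus $C_i^0$ asks for zero-cycles of degree one, and $C_i^1$ asks that every nonzero scalar be a product of norms from points of $X$.

The conjecture says that a perfect field is $C_i^q$ exactly when its cohomological dimension is at most $i+q$. For $i=0$ it follows from the norm residue theorem. It fails for certain fields built by transfinite induction (\cite{Mer}, \cite{CTM}), and the problem is to decide it for the fields of arithmetic and geometry.

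Wittenberg \cite{Wit} proved $C_1^1$ for $p$-adic fields and for totally imaginary number fields. Izquierdo \cite{Izq} proved all the predicted properties for $\mathbb{C}(x_1,\dots,x_n)$ and $\mathbb{C}(x_1,\dots,x_n)((t))$. More recently, Gambardella and Shaw \cite{GS} showed that $\mathbb{F}_p(x_1,\dots,x_n)$ is $C_n^1$, and Gambardella and Kartas \cite{GK} treated iterated Laurent series fields, after perfection in positive characteristic. These fields are all built one variable at a time. This is not so for the fraction field $k((x_1,\dots,x_n))$ of $k[[x_1,\dots,x_n]]$ when $n\ge2$. Weierstrass preparation handles diagonal forms over such fields (see \cite{CDLR}), but not general forms. Wittenberg asked whether $\mathbb{C}((x,y))$ is $C_1^1$, and Izquierdo showed that the quotient in question is finite for hypersurfaces of prime degree. We study these fields in positive characteristic and in every dimension.

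The paper has six sections. The first contains a moving lemma. In the second we use it to prove a substitute for Greenberg's approximation theorem \cite{Gre}.

\begin{thmx}\emph{(Proposition \ref{contr} and Theorem \ref{hensel})}\label{A}\\
Let $R$ be a complete normal local domain of characteristic $p$ and positive dimension, with fraction field $K$. Let $Y$ be a smooth projective $K$-scheme and $\ell\ne p$ a prime. There are a finitely generated subring $B\subseteq R$, a nonzero $\Delta\in B$, a model of $Y$ over $B[1/\Delta]$ and an integer $M$ with the following property. Let $\varphi:B\to R$ be a ring homomorphism that fixes $\Delta$ and is congruent to the inclusion modulo $\Delta^M$. If the $K$-scheme obtained from the model through $\varphi$ has a closed point of degree prime to $\ell$, then so does $Y$.
\end{thmx}

In the third section we deduce a transition theorem for zero-cycles.

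\begin{thmx}\emph{(Theorem \ref{zero} and Corollary \ref{hens})}\label{B}\\
Let $R$ be an excellent henselian local domain of characteristic $p$ and dimension $n$. If its residue field is $C_i^0$ away from $p$, then its fraction field is $C_{i+n}^0$ away from $p$.
\end{thmx}

The fourth section deals with discrete valuations whose residue field is a power series field. It provides the local input for the fifth, where we prove the main result.

\begin{thmx}\emph{(Theorem \ref{norm}, Corollaries \ref{hens} and \ref{perf})}\label{C}\\
Let $R$ be an excellent henselian local domain of characteristic $p$ and dimension $n\ge1$, with fraction field $K$ and residue field $k$. Suppose that $k$ is algebraically closed or finite, and put $c=0$ or $c=1$ accordingly. Then:
\begin{itemize}
\item[(i)] $K$ is $C_{n+c}^0$ and $C_{n+c-1}^1$ away from $p$;
\item[(ii)] the perfect closure of $K$ is $C_{n+c}^0$ and $C_{n+c-1}^1$.
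\end{itemize}
\end{thmx}

By a theorem of Gabber \cite{ILO}, the cohomological dimension of $K$ is $n+c$, so these are exactly the predicted indices. For $n=2$ and $c=0$, part (ii) gives all the predicted properties of the perfect closure, and part (i) answers the analogue of Wittenberg's question for $\overline{\mathbb{F}}_p((x,y))$, away from $p$.

We do not obtain the whole conjecture for these fields. The cases with $q\ge2$ and $i\ge1$, and the $p$-primary part over the imperfect field $K$, are not treated. The method also makes essential use of the characteristic. The sixth section discusses these limits.

\subsection*{Reminders}

We fix distinct primes $p$ and $\ell$. All rings are $\mathbb{F}_p$-algebras.

An \emph{$\ell'$-extension} is a finite field extension of degree prime to $\ell$, and an \emph{$\ell'$-point} of an $L$-scheme is a point with values in an $\ell'$-extension of $L$. We put $\Nb(X/L)=N_1(X/L)\cdot L^{\times\ell}$. The existence of an $\ell'$-point, and the membership of a given element in $\Nb$, persist under any extension of the ground field. Both can be checked after an $\ell'$-extension, for instance a finite purely inseparable one.

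A field is \emph{$\ell$-special} if it has no nontrivial $\ell'$-extension. Every field $L$ has an $\ell$-special extension $L^\sharp$ that is a union of $\ell'$-extensions. An embedding of $L$ in an $\ell$-special field extends to each $\ell'$-extension of $L$. Ultrapowers of $\ell$-special fields are $\ell$-special.

A morphism of finite type $Y\to X$ of noetherian schemes is an \emph{$\ell'$-cover} if each of its fibres has an $\ell'$-point. Equivalently, $X$ is a finite union of locally closed subschemes $X_j$, each with a finite locally free cover of rank prime to $\ell$ that maps to $Y$ over $X$. Hence $\ell'$-covers are stable under base change, and they spread out. If $Y\to X$ is an $\ell'$-cover of schemes of finite type over $L$, then $\Nb(Y/L)=\Nb(X/L)$, and $Y$ has an $\ell'$-point if and only if $X$ has one.

A \emph{system of level $i$} is a subscheme of $\PP^{N-1}$ given by $r\geq 1$ forms of a common degree $d\ge1$, with $N>rd^i$. The forms may be zero. We say that $L$ is $T_i^0$ (resp.\ $T_i^1$) if every system $X$ of level $i$ over a finite extension $L'$ of $L$ has an $\ell'$-point (resp.\ satisfies $\Nb(X/L')=L'^\times$). The groups $K_q^M(L')/N_q(X/L')$ have finite exponent, so a field that is $T_i^q$ for all $\ell\neq p$ is $C_i^q$ away from $p$. Conversely, if $L$ is $C_i^0$ away from $p$, the fields $L'^\sharp$ are $C_i$, and $L$ is $T_i^0$ by the Lang--Nagata theorem \cite[Theorem 1a]{Nag}.

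We use the following theorems.
\begin{itemize}
\item[$\bullet$] \emph{Gabber} (\cite[Expos\'e X, Theorems 2.1 and 2.4]{ILO}, with noetherian induction). A projective scheme over a perfect field has an $\ell'$-cover by a smooth projective scheme. If $V$ is an excellent discrete valuation ring, a projective scheme over $\Frac V$ has an $\ell'$-cover by the generic fibre of a regular flat projective $V$-scheme.
\item[$\bullet$] \emph{Popescu} \cite{Pop}. If $A\to A'$ is a regular homomorphism of noetherian rings, $A'$ is a filtered colimit of smooth $A$-algebras. Consequently, if $(A,I)$ is a noetherian henselian pair and the map to the $I$-adic completion $\widehat A$ is regular, every solution in $\widehat A$ of a finite system of polynomial equations over $A$ is an $I$-adic limit of solutions in $A$.
\item[$\bullet$] \emph{Cohen--Gabber} \cite[Th\'eor\`eme 7.1]{GO}. A reduced equidimensional complete noetherian local ring with residue field $k$ is finite, torsion-free and generically \'etale over a subring $k[[t_1,\dots,t_n]]$.
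\item[$\bullet$] \emph{Elkik} (\cite{Elk}, \cite[Proposition 5.4.53]{GR}). If $(A,(t))$ is a noetherian henselian pair and $t$ is not a zero divisor, then $A[1/t]$ and $\widehat A[1/t]$ have equivalent categories of finite \'etale algebras.
\item[$\bullet$] \emph{Hochster--Huneke} \cite[Theorem 7.1]{HH}. Let $R$ be a complete noetherian local domain of characteristic $p$, and $R^+$ its integral closure in an algebraic closure of $\Frac R$. If an ideal $\mathfrak q$ has $n$ generators, the integral closure of $\mathfrak q^n$ is contained in $\mathfrak qR^+$.
\end{itemize}

\section{Finite multisections}

The closure of a closed point of the generic fibre of a projective family need not be finite over the base. We show how to arrange finiteness when the base is regular. The method is that of residual intersections of large degree, as in the moving lemmas of Chow and of Friedlander--Lawson \cite{FL}.

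\begin{lemma}\label{gen}
Let $P\to S$ be a morphism of schemes of finite type over an infinite field, with $P$ embedded in a projective space, and let $G\subseteq P$ be a closed subscheme. Suppose that the fibres have dimension at most $h+j$, where $h,j\ge0$. If $\nu$ is large and $a_1,\dots,a_j$ are general forms of degree $\nu$ vanishing on $G$, then the fibres of $\{a_1=\dots=a_j=0\}\setminus G$ over $S$ have dimension at most $h$.
\end{lemma}

\begin{proof}
Choose $\nu_0$ such that $G$ is cut out in $P$ by forms of degree $\nu_0$. Let $C$ be a subvariety of positive dimension in a geometric fibre of $P\setminus G$. Vanishing on $C$ imposes at least $\nu-\nu_0+1$ conditions on the forms of degree $\nu$ vanishing on $G$. If $\nu-\nu_0\ge\dim S$, a general such form therefore vanishes on no positive-dimensional component of any geometric fibre. Apply this $j$ times.
\end{proof}

For a scheme $\cY$ of finite type over a field, put
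$$C_m(\cY)=\bigoplus_{\dim\overline{\{x\}}=m}K_*^M(\kappa(x))/\ell .$$
These groups form a complex under the residue map $\partial$, which commutes with proper push-forward and flat pull-back \cite{Rost}. We write $|c|$ for the closed support of a chain $c$.

\begin{proposition}\label{move}
Let $S$ be a smooth quasi-projective scheme of pure dimension $s$ over a field, and $\cY\to S$ a smooth projective morphism. Let $c\in C_m(\cY)$, with $m\le s$, be such that $|\partial c|$ is finite over $S$. Then there is $c'\in c+\partial C_{m+1}(\cY)$ such that $|c'|$ is finite over $S$.
\end{proposition}

\begin{proof}
If the ground field $k_0$ is finite, we may work over $k_0^\sharp$, descend to an $\ell'$-extension and push forward. So we assume that it is infinite. We may also assume that $\cY$ is irreducible, of dimension $e$.

Let $Z=|c|$, and let $\Sigma\subseteq Z$ be the closed subset where $Z\to S$ is not quasi-finite. If $\Sigma$ is empty we are done. Otherwise we shall modify $c$ so that $\dim\Sigma$ drops.

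Embed $\cY$ in a projective space and let $\overline Z$ be the closure of $Z$. Denote by $\bar c$ the chain $c$ viewed on $\overline Z$, and put $T=|\partial\bar c|$. Then $\dim T\le m-1$ and $T\cap Z=|\partial c|$. Let $G\subseteq\overline Z\times\cY$ be the graph of $Z\hookrightarrow\cY$. It is closed, and it is locally defined by $e$ equations because $\cY$ is smooth. Choose a finite set $\Theta$ of closed points of $G\cong Z$ that meets every component of $Z$ and of $\Sigma$.

On $\overline Z\times\cY$, take general forms $a_1,\dots,a_e$ of large degree vanishing on $G$, and a general form $b$ of the same degree. Put
$$V=\{a_1=\dots=a_{e-1}=0\},\quad V_a=V\cap\{a_e=0\},\quad V_b=V\cap\{b=0\},\quad V_T=V\cap(T\times\cY).$$
The fibres of $\overline Z\times\cY$ and of $T\times\cY$ over $S$ have dimension at most $e$ and $e-1$ respectively. Using Lemma \ref{gen}, we get:
\begin{itemize}
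\item[(1)] the fibres of $V$ over $\overline Z$ have dimension at most $1$, and those of $V_a$ and $V_b$ are finite;
\item[(2)] $V_a\setminus G$, $V_b\setminus G$ and $V_T\setminus G$ are quasi-finite over $S$;
\item[(3)] near $\Theta$, the schemes $V_a$ and $G$ coincide and $b$ does not vanish.
\end{itemize}
By (1), the projections $\rho,\rho_a,\rho_b$ of $V,V_a,V_b$ to $\overline Z$ are relative complete intersections, hence flat. Put $g=a_e/b$. Then
$$\partial\big(\{g\}\cdot\rho^*\bar c\big)=\rho_a^*\bar c-\rho_b^*\bar c-\{g\}\cdot\rho^*\partial\bar c .$$
Indeed, an $m$-dimensional point of $V$ either lies over a generic point of $\overline Z$, and then only the order of $g$ contributes, or is a generic point of a fibre of $\rho$, and then $g$ is a unit there.

Push this identity forward by the proper map $\pr_2$ to $\cY$. By (3), the part of $\rho_a^*\bar c$ carried by $G$ gives $c$. Let $V_a'$ be the union of the other components of $V_a$. We find that $c$ is congruent modulo boundaries to a chain $c'$ supported on $\pr_2(V_a'\cup V_b\cup V_T)$.

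A curve in a geometric fibre of $|c'|\to S$ lifts to a curve in a fibre of $V_a'\cup V_b\cup V_T$. By (2) the lift lies in $G$, hence in the copy of $\Sigma$. It does not lie in $G\cap V_T\cong|\partial c|$, which is finite over $S$. So the non-quasi-finite locus of $|c'|$ is contained in $\Sigma\cap\pr_2(G\cap(V_a'\cup V_b))$. By (3) this closed set contains no component of $\Sigma$. Since $\partial c'=\partial c$, we conclude by induction.
\end{proof}

\begin{lemma}\label{spec}
Let $O$ be a regular local ring, essentially of finite type over a field, with fraction field $Q$ and residue field $\kappa$. Let $Z$ be a finite $O$-scheme. If $Z_Q$ has an $\ell'$-point, so does $Z_\kappa$. If $a\in O^\times$ lies in $\Nb(Z_Q/Q)$, its image lies in $\Nb(Z_\kappa/\kappa)$.
\end{lemma}

\begin{proof}
Using a regular system of parameters, we reduce to a discrete valuation ring with uniformizer $t$. If $L/Q$ is finite and $Z(L)\ne\emptyset$, then $Z$ has a point in the residue field $\kappa_w$ of each place $w$ of $L$ above $O$. The first claim follows from $[L:Q]=\sum_w e_w[\kappa_w:\kappa]$. The second follows from $\partial\{t,a\}=\bar a$ and $\partial\{t,N_{L/Q}g\}=\prod_wN_{\kappa_w/\kappa}(\partial_w\{t,g\})$.
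\end{proof}

\begin{proposition}\label{finite}
Let $U$ be an integral regular affine noetherian scheme with function field $K$, and $Y\to U$ a smooth projective morphism.
\begin{itemize}
\item[(i)] If $Y_K$ has an $\ell'$-point, there is a closed subscheme $Z\subseteq Y$, finite over $U$, such that $Z_K$ has an $\ell'$-point.
\item[(ii)] Suppose that every fibre of $Y$ other than the generic one has an $\ell'$-point. Let $a\in\mathcal O(U)$ be nonzero, with regular (possibly empty) zero scheme. If $a\in\Nb(Y_K/K)$, there is a closed subscheme $Z\subseteq Y$, finite over $U$, such that $a\in\Nb(Z_K/K)$.
\end{itemize}
\end{proposition}

\begin{proof}
We prove (ii) first. There are a nonzero $h\in\mathcal O(U)$, finite locally free $U[1/h]$-schemes $Z_j$ with $U$-morphisms $Z_j\to Y$, and units $w_j$ on $Z_j$ and $u$ on $U[1/h]$, such that $a=u^\ell\prod_jN(w_j)$. Over $\{h=0\}$ the morphism $Y\to U$ is an $\ell'$-cover.

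By Popescu's theorem, these data and properties descend along a morphism $U\to S$, where $S$ is a smooth connected affine $\mathbb{F}_p$-scheme. Let $f:\cY\to S$ be the descended smooth projective family. At a point of $U$ where $a$ vanishes, $a$ is not in the square of the maximal ideal, so the same holds at the image of that point in $S$. Replacing $S$ by an open subset containing the image of $U$, we may thus assume that the subscheme $D=\{a=0\}$ of $S$ is smooth.

The $w_j$ define a chain $c\in C_s(\cY)$, where $s=\dim S$, with $f_*c=a$ in $\mathbb{F}_p(S)^\times/\ell$. Its boundary $\partial c=\sum n_x[x]$ is a cycle modulo $\ell$ lying over $\{h=0\}$, and $f_*\partial c=[D]$.

For each point $t$ of $\{h=0\}$, choose a zero-cycle $e_t$ on $\cY_t$ of degree $1$ modulo $\ell$. If $x$ has dimension $s-1$ and $f(x)=t$, the product $x\times e_t$ is an element of $C_{s-1}(\cY\times_S\cY)$. Its first projection is $[x]$. Its second projection is $[\kappa(x):\kappa(t)]\,e_t$ if $t$ has dimension $s-1$, and is zero otherwise. Put $\alpha=\sum n_x\,(x\times e_{f(x)})$, and let $\beta$ be the sum of the $e_t$ over the generic points $t$ of $D$. Then
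$$\partial c=\pr_{1*}\alpha-\pr_{2*}\alpha+\beta .$$
Apply Proposition \ref{move} to the cycle $\alpha$ on $\cY\times_S\cY\to S$, and to the cycle $\beta$ on $\cY_D\to D$. We get $\alpha=\alpha'+\partial\gamma$ and $\beta=\beta'+\partial\gamma'$, where $|\alpha'|$ and $|\beta'|$ are finite over $S$ and $\gamma'$ lies over $D$. The chain
$$c_1=c-\pr_{1*}\gamma+\pr_{2*}\gamma-\gamma'$$
satisfies $f_*c_1=a$, and $\partial c_1=\pr_{1*}\alpha'-\pr_{2*}\alpha'+\beta'$ has support finite over $S$. Proposition \ref{move} now gives $c'\in c_1+\partial C_{s+1}(\cY)$ with $|c'|$ finite over $S$. As $C_{s+1}(S)=0$, we still have $f_*c'=a$. So $a$ lies in the group $\Nb$ of the generic fibre of $|c'|$. Lemma \ref{spec}, applied at the image of the generic point of $U$, shows that $Z=|c'|\times_SU$ works.

For (i), descend in the same way and let $c$ be the closure of a closed point of degree prime to $\ell$ on the generic fibre of $f$. Here $\partial c=0$. Move $c$ by Proposition \ref{move} and apply Lemma \ref{spec}.
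\end{proof}

\section{Hensel's lemma for zero-cycles}

\subsection{Problem and strategy}

Weierstrass division lets one approximate equations over $k[[x_1,\dots,x_n]]$ by equations that are polynomial in $x_n$, and Tsen's method applies to these. One would like to correct their solutions by Newton's method. The precision needed depends on the ideal generated by the coordinates of the solution. Over a discrete valuation ring one can divide by a generator of this ideal. For $n\ge2$ one cannot, and the ideal may get deeper as the approximation improves. Indeed, Rond \cite{Ron} has shown that Greenberg's linear bound fails in this setting.

We measure this defect by a number, the depth of the point. We then construct a correspondence of degree prime to $\ell$ that halves the depth, up to a constant. After enough iterations the depth is bounded independently of the starting point. The theorem of Hochster and Huneke turns this bound, which concerns valuations, into the ideal membership that Newton's method requires.

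\subsection{Contractions}

\begin{definition}
Let $Y$ be a closed subscheme of a projective space over a noetherian ring. A \emph{contraction} of $Y$ is a closed subscheme $\Gamma\subseteq Y\times Y$ such that $\pr_1:\Gamma\to Y$ is an $\ell'$-cover and $\mathcal O(e,-2e)|_\Gamma$ is generated by global sections for some $e\ge1$.
\end{definition}

\begin{proposition}\label{contr}
Every smooth closed subscheme $Y$ of a projective space over an infinite field has a contraction.
\end{proposition}

\begin{proof}
We may assume that $Y$ is connected, of dimension $D\ge1$. Let $H=\mathcal O_Y(1)$. Consider triples $(Z,x,\sigma)$, where $Z$ is integral, $x:Z\to Y$ is finite and surjective of degree prime to $\ell$, and $\sigma:Z\to Y$ is a morphism. One such triple is $(Y,\mathrm{id},\mathrm{id})$. Put $L=x^*H$. Call an integral curve $C\subseteq Z$ \emph{fast} if $3(\sigma^*H\cdot C)>(L\cdot C)$, and let $\Sigma$ be the closure of the union of the fast curves. Assuming that $\Sigma\ne\emptyset$, we construct a triple for which $\dim\Sigma$ is smaller.

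Let $G\subseteq Z\times Y$ be the graph of $\sigma$. Its ideal $\mathcal I_G$ is locally generated by $D$ elements. We make the following choices, in this order.
\begin{itemize}
\item[$\bullet$] A positive multiple $\nu$ of $\ell$, and sections $A_0,\dots,A_s$ generating $\mathcal I_G\otimes(L\boxtimes H)^{\nu}$.
\item[$\bullet$] Linear forms $y_0,\dots,y_D$ with no common zero on $Y$.
\item[$\bullet$] An integer $r>s$. For a $D$-tuple $F$ of forms of bidegree $(1,r)$ on $\PP^s\times\PP^D$, let $T_F$ be its zero scheme. By the count in the proof of Lemma \ref{gen}, $T_F$ is finite over $\PP^s$ for $F$ in a dense open set $\mathcal W$.
\item[$\bullet$] An integer $c_0\ge 1$ such that $\mathcal O(c_0,-1)$ is ample on $T_F$ for all $F\in\mathcal W$. It exists because $\mathcal O(1,0)$ is relatively ample on the family of the $T_F$ over $\mathcal W$.
\item[$\bullet$] A multiple $b$ of $\ell$ with $b\ge4c_0\nu$.
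\item[$\bullet$] A finite set $\Theta$ of closed points of $G\cong Z$ meeting every component of $\Sigma$, and $F\in\mathcal W$ such that the sections
$$a_i=F_i(A_0,\dots,A_s;\,y_0^b,\dots,y_D^b)\in H^0\big(\mathcal I_G\otimes(L^\nu\boxtimes H^{\nu+rb})\big),\qquad 1\le i\le D,$$
generate $\mathcal I_G$ near $\Theta$. A general $F$ does this, since at a given point the $a_i$ are general linear combinations of the $A_j$.
\end{itemize}
Let $V=\{a_1=\dots=a_D=0\}$. Let $C\subseteq V$ be an integral curve not contained in $G$, and write $L$ and $H$ also for their pull-backs from the two factors. The $A_j$ and the $y_j^b$ map the normalization of $C$ to $T_F$. On this curve $\mathcal O(1,0)$ has degree at most $\nu(L\cdot C)+\nu(H\cdot C)$, and $\mathcal O(0,1)$ has degree $b(H\cdot C)$. Hence $b(H\cdot C)\le c_0\nu\big((L\cdot C)+(H\cdot C)\big)$, which gives
\begin{equation}\label{slow}
3(H\cdot C)\le(L\cdot C).
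\end{equation}
In particular no curve lies in a fibre of $V\to Z$, so this map is finite. Its generic fibre is a complete intersection of degree $(\nu+rb)^D\deg Y$, a multiple of $\ell$. In it, $G$ gives a reduced rational point. So the generic fibre has another point of degree prime to $\ell$. Let $Z'$ be its closure, and consider the triple $(Z',x\circ\pr_1,\pr_2)$.

By \eqref{slow}, the fast curves of $Z'$ lie in $G$, and they project to fast curves of $Z$. Since $V=G$ near $\Theta$, the scheme $Z'$ misses $\Theta$. These curves thus lie in a closed subset of $\Sigma$ that contains none of its components, as required.

After finitely many steps there are no fast curves, so $L-3\sigma^*H$ is nef. Then $3(L-2\sigma^*H)=L+2(L-3\sigma^*H)$ is ample. Let $\Gamma$ be the image of the finite map $(x,\sigma)$. The bundle $\mathcal O(1,-2)$ is ample on $\Gamma$. The map $\pr_1:\Gamma\to Y$ is finite of degree prime to $\ell$, hence an $\ell'$-cover by Lemma \ref{spec}.
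\end{proof}

\subsection{The approximation theorem}

In this subsection $(R,\m)$ is a complete normal local domain of dimension $n\ge1$, with fraction field $K$. For a finite extension $L/K$, the integral closure $R_L$ of $R$ in $L$ is finite over $R$, hence complete and local.

We fix a noetherian subring $B\subseteq R$, a nonzero $\Delta\in B\cap\m$, and a smooth closed subscheme $Y\subseteq\PP^m_{B[1/\Delta]}$ with a contraction $\Gamma$. We write $Y_K$ for its base change along the inclusion of $B$ in $K$. An \emph{$M$-approximation} is a ring homomorphism $\varphi:B\to R$ with $\varphi(\Delta)=\Delta$ and $\varphi(b)\equiv b \bmod\Delta^MR$ for all $b\in B$. Base change along $\varphi$ gives schemes $Y^\varphi$ and $\Gamma^\varphi$ over $U=\Spec R[1/\Delta]$.

\begin{proposition}\label{transport}
There is an integer $M$ such that, for every $M$-approximation $\varphi$ and every finite extension $L/K$ with $Y^\varphi(R_L[1/\Delta])\ne\emptyset$, the scheme $Y_K\times_KL$ has an $\ell'$-point.
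\end{proposition}

\begin{proof}
Let $v$ range over the valuations of $\overline K$ that are nonnegative on $R$. For a vector $z$, let $v(z)$ be the least valuation of its coordinates. We say that $P\in\PP^m(\overline K)$ has \emph{depth at most $\lambda$}, where $\lambda\in\mathbb{Q}_{\geq 0}$, if it has finitely many representatives $z^{(1)},\dots,z^{(h)}\in(R^+)^{m+1}$ such that
$$\min_jv(z^{(j)})\le\lambda\,v(\Delta)\qquad\text{for all }v.$$

\emph{Step 1: the initial point has finite depth.} A point $P_0\in Y^\varphi(R_L[1/\Delta])$ is the image of an idempotent matrix of rank one over $R_L[1/\Delta]$. Multiplying by some $\Delta^\lambda$ gives a matrix over $R_L$ with trace $\Delta^\lambda$. Its nonzero columns show that $P_0$ has depth at most $\lambda$.

\emph{Step 2: the contraction lowers the depth.} Let $s_1,\dots,s_t$ generate $\mathcal O(e,-2e)|_\Gamma$. View them as bihomogeneous functions of the coordinates $(x,y)$. On the affine chart $x_\alpha y_\beta\ne0$ of $\Gamma$, the functions $s_jx_\alpha^{-e}y_\beta^{2e}$ are polynomials over $B[1/\Delta]$ in the $x_i/x_\alpha$ and $y_i/y_\beta$. A combination of them, with such polynomials as coefficients, equals $1$. Choose an integer $C\ge0$ such that all these polynomials, on all charts, have coefficients in $\Delta^{-C}B$.

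Let $(P,Q)\in\Gamma^\varphi(\overline K)$, with representatives $x$ and $y$. Working in the chart where $x_\alpha$ and $y_\beta$ have least valuation, we get
\begin{equation}\label{height}
\big|\min_jv(s_j(x,y))-e\,v(x)+2e\,v(y)\big|\le C\,v(\Delta).
\end{equation}
Suppose that representatives $x^{(i)}$ show that $P$ has depth at most $\lambda$. Whenever $s_j(x^{(i)},y)\ne0$, put
$$y^{(ij)}=\big(\Delta^Cs_j(x^{(i)},y)\big)^{1/(2e)}\,y .$$
By \eqref{height}, we have $v(y^{(ij)})\ge\frac12v(x^{(i)})\ge0$ for all $v$, so $y^{(ij)}$ has coordinates in $R^+$. Again by \eqref{height}, $\min_{i,j}v(y^{(ij)})\le(\lambda/2+C)\,v(\Delta)$. Thus $Q$ has depth at most $\lambda/2+C$.

Since $\Gamma^\varphi\to Y^\varphi$ is an $\ell'$-cover, we can iterate this using only $\ell'$-extensions. We obtain an $\ell'$-extension $L_1/L$ and a point $P\in Y^\varphi(L_1)$ of depth at most $2C+1$.

\emph{Step 3: from valuations to ideals.} Let the $z^{(j)}$ be representatives of $P$ that show this bound. Their coordinates generate an ideal $\mathfrak c$ of $R_{L_2}$, for some finite extension $L_2/L_1$. By the valuative criterion, $\Delta^{2C+1}$ is integral over $\mathfrak c$. The ideal $\mathfrak c$ has a reduction $\mathfrak q$ with $n$ generators, after enlarging $L_2$ if the residue field is finite. Put $b=n(2C+1)$. Then $\Delta^b$ is integral over $\mathfrak q^n$, so $\Delta^b\in\mathfrak cR^+$ by the theorem of Hochster and Huneke.

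Write $\Delta^b=\sum_jw^{(j)}z^{(j)}$, where the $z^{(j)}$ are columns and the $w^{(j)}$ are rows over $R^+$. The square matrix $\Pi=\sum_jz^{(j)}w^{(j)}$ has entries in $R^+$, trace $\Delta^b$, and image in the line $P$.

Take a finite normal extension $L_3/L_1$ containing the entries of $\Pi$, and average $\Pi$ over a Sylow $\ell$-subgroup of $\mathrm{Aut}(L_3/L_1)$. Since $\ell$ is invertible and $P$ is defined over $L_1$, the three properties are preserved. We may therefore assume that $\Pi$ has entries in $R_{L'}$, for an $\ell'$-extension $L'/L$.

\emph{Step 4: Newton's method.} Let $J$ be the affine $B[1/\Delta]$-scheme of matrices $X$ such that $\Delta^{-b}X$ is an idempotent of rank one with image in $Y$. It is a bundle of affine spaces over $Y$, hence smooth. Let $F_1,\dots,F_r\in B[X]$ generate its ideal $I\subseteq B[1/\Delta][X]$, and let $I_0$ be the ideal they generate in $B[X]$.

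By smoothness, the surjection $B[1/\Delta][X]/I^2\to\mathcal O(J)$ has an algebra section. So there is a matrix $h$ with entries in $I$ such that $F_i(X-h)\in I^2$ for all $i$. Choose $c_1\geq 0$ such that $\Delta^{c_1}h$ has entries in $I_0$ and $\Delta^{c_1}F_i(X-h)\in I_0^2$ for all $i$. Put $M=c_1+1$. The constants $C$, $b$ and $M$ depend neither on $\varphi$, nor on $L$, nor on $P_0$.

The matrix $\Pi$ is a zero of the $\varphi(F_i)$, so $F_i(\Pi)\in\Delta^{c_1+1}R_{L'}$. Now let $\Pi'$ be any matrix over $R_{L'}$ with all $F_i(\Pi')\in\Delta^{c_1+\mu}R_{L'}$, where $\mu\geq 1$. Then $h(\Pi')\equiv0\bmod\Delta^\mu$, and $F_i(\Pi'-h(\Pi'))\in\Delta^{c_1+2\mu}R_{L'}$. Iterating from $\Pi$, we obtain a sequence that converges to a common zero of the $F_i$ in $R_{L'}$. Its image is an $L'$-point of $Y_K$.
\end{proof}

\begin{theorem}\label{hensel}
Suppose that $U$ is regular. There is an integer $M$ such that every $M$-approximation $\varphi$ has the following properties.
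\begin{itemize}
\item[(i)] If $Y^\varphi_K$ has an $\ell'$-point, so does $Y_K$.
\item[(ii)] Suppose that all non-generic fibres of $Y^\varphi\to U$ have $\ell'$-points. Let $a\in R$ be nonzero, with regular zero scheme in $U$. If $a\in\Nb(Y^\varphi_K/K)$, then $a\in\Nb(Y_K/K)$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $M$ from Proposition \ref{transport}, and $Z\subseteq Y^\varphi$ from Proposition \ref{finite}. Let $L$ be the residue field of a point of $Z_K$. Since $Z$ is finite over $U$, this point extends to an $R_L[1/\Delta]$-point of $Y^\varphi$. So $Y_K$ has a point in an $\ell'$-extension of $L$. Both claims follow.
\end{proof}

\section{Power series fields: zero-cycles}

Let $\cL_n(k)$ be the class of fields isomorphic to a finite extension of $k((x_1,\dots,x_n))$. Such a field is the fraction field of a complete normal local domain $R$ of dimension $n$, whose residue field $k_R$ is finite over $k$. If $\mathfrak p\subseteq R$ is a prime of height $h$, then $\kappa(\mathfrak p)\in\cL_{n-h}(k)$.

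The first lemma is in the spirit of the algebraization method of Gabber (see \cite{GO} and \cite{ILO}).

\begin{lemma}\label{alg}
Let $R$ be as above, with $n\ge1$, and let $\delta\in R$ be nonzero. There are a subring $A[[y]]\subseteq R$ with $A=k_R[[t_1,\dots,t_{n-1}]]$, a nonzero $\Delta\in A[y]\cap\m\cap\delta R$, and a noetherian ring $R_0$ with $A[y]\subseteq R_0\subseteq R$, such that:
\begin{itemize}
\item[(i)] $R[1/\Delta]$ is \'etale over $A[[y]]$, and $R_0$ is algebraic over $A[y]$;
\item[(ii)] for every finitely generated $R_0$-subalgebra $B\subseteq R$ and every $M$, there is an $M$-approximation $\varphi:B\to R$ with values in $R_0$.
\end{itemize}
Suppose moreover that $n\ge2$, that $k_R$ is perfect, and that $a\in\m$ is a nonzero element such that $R/aR$ is reduced and $\delta$ is not a zero divisor in it. Then we may take $t_1=a$.
\end{lemma}

\begin{proof}
By the Cohen--Gabber theorem, $R$ is finite and generically \'etale over a subring $R_1=k_R[[t_1,\dots,t_{n-1},y]]$. Choose a nonzero nonunit $g\in R_1\cap\delta R$ such that $R[1/g]$ is \'etale over $R_1$. After a substitution $t_j\mapsto t_j+y^{e_j}$, Weierstrass preparation writes $g$ as a unit times a distinguished polynomial $\Delta\in A[y]$.

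If $a$ is given, apply the Cohen--Gabber theorem to $R/aR$ instead. Lift the parameters to $t_2,\dots,t_{n-1},y\in R$ and put $t_1=a$. Over the prime $(a)$ of $R_1$, the ring $R$ is flat with \'etale fibre, and $\delta$ is invertible. So we can choose $g\notin aR_1$, and then the substitution need not involve $t_1$.

Let $H$ be the henselization of $A[y]$ along $(\Delta)$. By Weierstrass division its $\Delta$-adic completion is $R_1$, and $H\to R_1$ is regular because $A[y]$ is excellent. By Elkik's theorem, $R[1/\Delta]$ comes from a finite \'etale $H[1/\Delta]$-algebra. Let $R_0$ be the integral closure of $H$ in this algebra. It is finite over $H$. The ring $R_0\otimes_HR_1$ is normal and finite over $R_1$, has no $\Delta$-torsion, and agrees with $R$ after inverting $\Delta$. So it equals $R$. Thus $R$ is the completion of the henselian pair $(R_0,(\Delta))$, and $R_0\to R$ is regular. Popescu's theorem gives (ii).
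\end{proof}

\begin{construction}\label{cons}
Let $K=\Frac R\in\cL_n(k)$, with $n\ge1$. Suppose given finitely many forms, schemes of finite type and morphisms over $K$, among them a smooth projective scheme $Y$. Choose a contraction of $Y$ (Proposition \ref{contr}). Choose a nonzero $\delta\in\m$ such that all these objects extend over $R[1/\delta]$, with smooth schemes, proper morphisms, $\ell'$-covers and the contraction remaining such.

Apply Lemma \ref{alg} to $\delta$. The scheme $U=\Spec R[1/\Delta]$ is regular. The objects and their properties descend to $B[1/\Delta]$ for some finitely generated $R_0$-subalgebra $B\subseteq R$. Let $M$ be given by Theorem \ref{hensel}, and let $\varphi:B\to R_0$ be an $M$-approximation. Put $F=\Frac A\in\cL_{n-1}(k)$ and $E=\Frac R_0$. The objects obtained by base change along $\varphi$ are then defined over $E$, a subfield of $K$ that is algebraic over $F(y)$.
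\end{construction}

The next lemma is Tsen's count. Its use for norms of constants follows \cite{Izq} and \cite{GS}.

\begin{lemma}\label{tsen}
Let $E$ be an algebraic extension of $F(y)$, and $X$ a system of level $i+1$ over $E$.
\begin{itemize}
\item[(i)] If $E$ is finite over $F(y)$ and regular over $F$, there is a system $W$ of level $i$ over $F$ such that $N_q(W/F)\subseteq N_q(X/E)$ for $q=0,1$.
\item[(ii)] If $F$ is $T_i^0$, then $X$ has an $\ell'$-point. If $F$ is $T_i^1$, then $F^\times\subseteq\Nb(X/E)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $X$ be given by $r$ forms of degree $d$ in $N>rd^{i+1}$ variables. Choose a basis $\omega_1,\dots,\omega_g$ of $E/F(y)$ with structure constants in $F[y]$, and scale the forms so that their coefficients lie in $\bigoplus_j F[y]\omega_j$. Write each variable as a combination of the $\omega_j$ whose coefficients are polynomials in $y$ of degree at most $\mu$. This gives $rg(d\mu+O(1))$ forms of degree $d$ over $F$ in $Ng(\mu+1)$ variables. For large $\mu$ they define a system $W$ of level $i$. If $F'/F$ is finite and $W(F')\ne\emptyset$, then $E\otimes_FF'$ is a field in which $X$ has a point. The inclusions follow.

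(ii) We may assume that $E$ is finite over $F(y)$. After composing $E$ and $F$ with a finite purely inseparable extension of $F$, we may assume that $E/F$ is separable. Replacing $F$ by its algebraic closure in $E$, we are in case (i).
\end{proof}

\begin{theorem}\label{zero}
If $k$ is $T_i^0$, then every $K\in\cL_n(k)$ is $T_{i+n}^0$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being the hypothesis. The class $\cL_n(k)$ is stable under finite extensions, so it suffices to treat a system $X$ of level $i+n$ over $K$. By Gabber's theorem, after a finite purely inseparable extension of $K$ there is an $\ell'$-cover $Y\to X$ with $Y$ smooth and projective.

Apply Construction \ref{cons} to $Y\to X$ and the forms defining $X$. Then $X^\varphi$ gives a system of level $i+n$ over $E$, and $F$ is $T_{i+n-1}^0$ by induction. By Lemma \ref{tsen}, $X^\varphi_E$ has an $\ell'$-point, and hence so does $Y^\varphi_K$. By Theorem \ref{hensel}(i), so do $Y$ and $X$.
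\end{proof}

\begin{remark}
By Lemma \ref{tsen}, every extension of $K$ of transcendence degree $m$ is then $T^0_{i+n+m}$.
\end{remark}

\section{Discretely valued fields}

Let $V$ be an excellent discrete valuation ring with valuation $v$, fraction field $Q$ and residue field $\kappa$. For a finite extension $L/Q$ we have $v(N_{L/Q}g)=\sum_{w|v}[\kappa_w:\kappa]\,w(g)$. By weak approximation, the following two conditions on a projective $Q$-scheme $X$ are therefore equivalent:
\begin{itemize}
\item[$\bullet$] $N_1(X/Q)$ contains an element of valuation prime to $\ell$;
\item[$\bullet$] $X$ has a point in a finite extension of $Q$ that has a place above $v$ of residue degree prime to $\ell$.
\end{itemize}
When they hold, we say that $X$ has an \emph{$\ell'$-place}.

\begin{definition}
A field $\kappa$ is $T_i^{\mathrm{val}}$ if, for every finite extension $\kappa'/\kappa$, every system of level $i$ over $\kappa'(\pi)$ has an $\ell'$-place for the $\pi$-adic valuation.
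\end{definition}

\begin{lemma}\label{crit}
Let $\cY$ be a proper $V$-scheme and $\cY_Q\to X$ an $\ell'$-cover.
\begin{itemize}
\item[(i)] Suppose that $X$ has a point in a valued extension $Q'$ of $Q$ whose residue field embeds over $\kappa$ in an ultrapower $\Omega$ of $\kappa^\sharp$. Then $\cY_\kappa$ has an $\ell'$-point.
\item[(ii)] If $\cY$ is regular and flat over $V$, and $\cY_\kappa$ has an $\ell'$-point, then $X$ has an $\ell'$-place.
\end{itemize}
In particular, the hypothesis on $X$ in (i) implies that $X$ has an $\ell'$-place.
\end{lemma}

\begin{proof}
(i) The scheme $\cY$ has a point in an $\ell'$-extension $Q''$ of $Q'$. Some extension of the valuation to $Q''$ has local degree prime to $\ell$, hence residue degree prime to $\ell$. As $\Omega$ is $\ell$-special, its residue field embeds in $\Omega$. Properness gives $\cY_\kappa(\Omega)\ne\emptyset$, and so $\cY_\kappa(\kappa^\sharp)\ne\emptyset$.

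(ii) Let $x$ be a closed point of $\cY_\kappa$ of degree prime to $\ell$, and $\pi$ a uniformizer of $V$. A regular local ring of dimension at least $2$ has infinitely many pairwise non-associate regular parameters. So we can divide $\mathcal O_{\cY,x}$ successively by regular parameters that do not divide $\pi$, until we reach a discrete valuation ring dominating $V$. Its residue field is $\kappa(x)$. Its fraction field is finite over $Q$, and $X$ has a point in it.

The last assertion follows because Gabber's theorem provides a regular flat $\cY$.
\end{proof}

The next proof coarsens a valuation on an ultraproduct, a device that is also used in \cite{GK}. The lemma plays the part of the version of Greenberg's theorem proved in \cite{Izq}.

\begin{lemma}\label{trunc}
If $\kappa$ is $T_i^{\mathrm{val}}$, then every system $X$ of level $i$ over $Q$ has an $\ell'$-place.
\end{lemma}

\begin{proof}
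Identify the completion of $V$ with $\kappa[[\pi]]$, and define $X$ by forms with coefficients in $V$. Truncating the coefficients modulo $\pi^\nu$ gives a system of level $i$ over $\kappa(\pi)$. It has a primitive zero $z_\nu$ in a valuation ring $O_\nu$ that dominates $\kappa[\pi]_{(\pi)}$ and whose residue field embeds in $\kappa^\sharp$.

Let $O^*$ be a nonprincipal ultraproduct of the $O_\nu$. The ideal $\bigcap_j\pi^jO^*$ is prime, and the quotient $O$ is a valuation ring whose residue field embeds in an ultrapower of $\kappa^\sharp$. Sending a power series to the sequence of its truncations defines an injective local homomorphism $\kappa[[\pi]]\to O$. The sequence $(z_\nu)$ gives a point of $X$ in $\Frac O$. Lemma \ref{crit} concludes.
\end{proof}

\begin{theorem}\label{val}
Let $k$ be algebraically closed or finite, and put $c=0$ or $c=1$ accordingly. Then every $K\in\cL_n(k)$ is $T_{n+c}^{\mathrm{val}}$.
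\end{theorem}

\begin{proof}
Let $n=0$. The claim is clear if $k$ is algebraically closed. Let $k$ be finite, and let $X\subseteq\PP^{N-1}$ be given by $r$ forms of degree $d$ over $k(\pi)$, with $N>rd$. The Koszul homology sheaves $\mathcal H_j$ of these forms are coherent $\mathcal O_X$-modules, and
\begin{equation}\label{koszul}
\sum_j(-1)^j\chi(X,\mathcal H_j)=\sum_j(-1)^j\binom rj\chi\big(\PP^{N-1},\mathcal O(-jd)\big)=1 .
\end{equation}
By \cite[Corollaire 4.7]{Wit}, the Euler characteristic of any coherent sheaf on $X$ kills the prime-to-$p$ part of $k((\pi))^\times/N_1(X/k((\pi)))$. So $X$ has a point in a finite extension of $k((\pi))$ of residue degree prime to $\ell$, and Lemma \ref{crit} applies.

Now let $n\ge1$, and let $X$ be a system of level $n+c$ over $K(\pi)$. Apply Gabber's theorem to the closure of $X$ over $\PP^1$, and discard the components that do not dominate $\PP^1$. After a finite purely inseparable extension of $K$, we get a smooth projective $K$-scheme $\cY$, a flat map $\cY\to\PP^1_K$ and an $\ell'$-cover $\cY_{K(\pi)}\to X$. This cover extends over $K[\pi,1/g]$ for some monic polynomial $g$. After a further such extension of $K$, the fibre $\cY_0$ over $\pi=0$ has an $\ell'$-cover by a smooth projective $K$-scheme $Y$.

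Apply Construction \ref{cons} to these data. By induction $F$ is $T_{n+c-1}^{\mathrm{val}}$. We claim that the system $X^\varphi$ over $E(\pi)$ has an $\ell'$-place. As in the proof of Lemma \ref{tsen}(ii), it is enough to check this when $E$ is finite over $F(y)$ and regular over $F$. It then follows from Lemma \ref{tsen}(i), applied to $E(\pi)/F(\pi)$.

By Lemma \ref{crit}(i), $\cY^\varphi_0$ has an $\ell'$-point over $E$, and hence so does $Y^\varphi$. By Theorem \ref{hensel}(i), so do $Y$ and $\cY_0$ over $K$. Lemma \ref{crit}(ii) gives an $\ell'$-place of $X$.
\end{proof}

\section{Power series fields: norm groups}

\subsection{Complete local rings}

As in Izquierdo's proof for function fields, we show that an element is a norm by placing it in the field of constants of a curve. Lemma \ref{alg} allows this only for certain elements, so we first check that there are enough of them.

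\begin{lemma}\label{red}
Let $(R,\m)$ be a complete normal local domain with perfect residue field and fraction field $K$. Let $\mathcal P$ be a finite set of primes of height one. The group of elements of $K^\times$ that are units at every prime of $\mathcal P$ is generated by $R^\times$ and by the nonzero $a\in\m$ that lie in no prime of $\mathcal P$ and for which $R/aR$ is reduced.
\end{lemma}

\begin{proof}
Let $\mathfrak q$ be a prime of height one, and $\mathcal Q$ a finite set of other such primes. We first find $g\in\mathfrak q$ that has reduced divisor and lies in no prime of $\mathcal Q$.

Take $g_0\in R$ with $v_{\mathfrak q}(g_0)=1$. It is not a $p$-th power, so some derivation $\theta$ of $K$ has $\theta g_0\ne0$. As $R$ is finite over $R^p$, we can scale $\theta$ so that $\theta R\subseteq R$. Add to $\mathcal Q$ the height one primes other than $\mathfrak q$ that contain $\theta g_0$. By prime avoidance, choose $h\in\mathfrak q$ that lies in a prime of $\mathcal Q$ exactly when $g_0$ does not. Put $g=g_0+h^p$. Then $v_{\mathfrak q}(g)=1$, and $g$ lies in no prime of $\mathcal Q$. A prime where $g$ has valuation at least $2$ would contain $\theta g=\theta g_0$, so there is none.

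Every element of the group in the statement is a quotient of two elements of $R$ that lie in no prime of $\mathcal P$. Let $a$ be one of these, with divisor $\mathfrak q_1+\dots+\mathfrak q_t$, repetitions allowed. Choose successively $g_j\in R$ with reduced divisor $\mathfrak q_j+D_j$, such that $D_j$ has no component in $\mathcal P$ or in an earlier $D_i$. Then $g_1\cdots g_t/a$ lies in $R$ and has the reduced divisor $\sum_j D_j$. Finally, the quotient of a normal domain by an element with reduced divisor is reduced.
\end{proof}

\begin{theorem}\label{norm}
Let $k$ be algebraically closed or finite, and put $c=0$ or $c=1$ accordingly. If $n+c\ge1$, every $K\in\cL_n(k)$ is $T^1_{n+c-1}$.
\end{theorem}

\begin{proof}
We use induction on $n$. If $n=0$, then $K$ is finite and all norm maps are surjective. Let $n\ge1$, and let $X$ be a system of level $n+c-1$ over $K=\Frac R$. After a finite purely inseparable extension of $K$, there is an $\ell'$-cover $Y\to X$ with $Y$ smooth and projective. Choose $\delta\in\m$ as in Construction \ref{cons}, and let $\mathcal P$ be the set of height one primes containing $\delta$.

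Let $\mathfrak p\in\mathcal P$. Its residue field lies in $\cL_{n-1}(k)$. By Theorem \ref{val} and Lemma \ref{trunc}, $X$ has a point in a finite extension $L/K$ that has a place $w$ above $\mathfrak p$ of residue degree prime to $\ell$. Choose $g\in L$ with $w(g)=1$ that is a unit at all other places above $\mathcal P$. Then $N_{L/K}(g)\in N_1(X/K)$ has valuation prime to $\ell$ at $\mathfrak p$, and is a unit at the other primes of $\mathcal P$.

Hence $K^\times$ is generated by $\Nb(X/K)$ and the elements that are units at $\mathcal P$. We have $R^\times=k_R^\times\times(1+\m)$, and $1+\m$ is $\ell$-divisible. So is $k_R^\times$ if $k$ is algebraically closed. By Lemma \ref{red}, it remains to show that $a\in\Nb(X/K)$ in two cases:
\begin{itemize}
\item[$\bullet$] $k$ is finite and $a\in k_R^\times$;
\item[$\bullet$] $a\in\m$ lies in no prime of $\mathcal P$, and $R/aR$ is reduced. Since $\delta\in\m$, this forces $n\ge2$.
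\end{itemize}
In both cases $n+c\ge2$. Complete Construction \ref{cons}, taking $t_1=a$ in the second case. Then $a\in F^\times$. The zero scheme of $a$ in $U$ is either empty or \'etale over $\{t_1=0\}$, hence regular.

By induction $F$ is $T^1_{n+c-2}$. Lemma \ref{tsen} gives $a\in\Nb(X^\varphi_E/E)$, and hence $a\in\Nb(Y^\varphi_K/K)$. A non-generic fibre of $X^\varphi\to U$ is a system of level $n+c-1$ over a field in $\cL_{n'}(k)$ with $n'\le n-1$. It has an $\ell'$-point by Theorem \ref{zero}, because $k$ is $T_c^0$ (by the Chevalley--Warning theorem when $c=1$). The same then holds for the non-generic fibres of $Y^\varphi$. Theorem \ref{hensel}(ii) gives $a\in\Nb(Y/K)=\Nb(X/K)$.
\end{proof}

\subsection{Henselian local rings and perfect closures}

\begin{corollary}\label{hens}
Theorems \ref{zero} and \ref{norm} hold for the fraction field $K$ of any excellent henselian local domain of characteristic $p$, of dimension $n$ and with residue field $k$. Consequently Theorems \ref{B} and \ref{C}(i) hold.
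\end{corollary}

\begin{proof}
Let $L/K$ be finite. The integral closure of the given ring in $L$ is an excellent henselian normal local domain. Its completion is a normal domain, with fraction field $\widehat L\in\cL_n(k)$. By Popescu's theorem, a finite system of polynomial equations and inequations over $L$ that is solvable in $\widehat L$ is solvable in $L$.

The existence of a point of $X$ in a commutative algebra of given dimension is expressed by such a system. So is a relation $a=u^\ell\prod_jN(w_j)$, where the $w_j$ lie in algebras of given dimensions in which $X$ has points. Both theorems therefore descend from $\widehat L$ to $L$. The prime $\ell\ne p$ being arbitrary, the last assertion follows.
\end{proof}

The last proof uses the d\'evissage of Euler characteristics from \cite{ELW} and \cite{Wit}.

\begin{corollary}\label{perf}
Under the hypotheses of Theorem \ref{C}, the perfect closure of $K$ is $C^0_{n+c}$ and $C^1_{n+c-1}$. If $n=2$ and $k$ is algebraically closed, it is $C_i^q$ whenever $i+q=2$.
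\end{corollary}

\begin{proof}
Away from $p$, the first assertion follows from Corollary \ref{hens}. So let $L$ be a perfect field and $X$ a nonempty projective $L$-scheme. The group $L^\times/N_1(X/L)$ is $p$-divisible and has finite exponent, so it has no $p$-torsion.

Suppose that all closed points of $X$ have degree divisible by $p$. We show that $p$ divides $\chi(X,\mathcal F)$ for every coherent sheaf $\mathcal F$, by induction on the dimension $e$ of its support. It suffices to treat $\mathcal F=\mathcal O_Z$ with $Z$ integral, and the case $e=0$ is the hypothesis. Let $e\ge1$. Since $L$ is perfect, the Frobenius push-forward of $\mathcal O_Z$ has rank $p^e$ and the same Euler characteristic as $\mathcal O_Z$. By induction, $\chi(\mathcal O_Z)\equiv p^e\chi(\mathcal O_Z)\equiv0\bmod p$.

If $X$ is a system of level at least $1$, this contradicts \eqref{koszul}. So such a system has a closed point of degree prime to $p$, which proves the first assertion. For the second, only $C_0^2$ remains, and it holds because the cohomological dimension is $2$.
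\end{proof}

\section{Questions}

\begin{question}
Under the hypotheses of Theorem \ref{C}, is $K$ a $C_i^q$ field away from $p$ whenever $i+q=n+c$?
\end{question}

\begin{remark}
Propositions \ref{move} and \ref{transport} do not depend on $q$. We used $q\le1$ in two places.
\begin{itemize}
\item[$\bullet$] Proposition \ref{finite}(ii) needs $\ell'$-points in the fibres over divisors. Systems of level $n+c-q$ need not have them when $q\ge2$.
\item[$\bullet$] In Theorem \ref{norm}, we moved an element away from the degeneracy locus by weak approximation at discrete valuations. For a symbol of length $q$ one would have to work at points of codimension up to $q$.
\end{itemize}
\end{remark}

\begin{question}
Does Theorem \ref{C}(i) hold for local domains of mixed characteristic, such as $\mathbb{Z}_p[[x_1,\dots,x_{n-1}]]$? Is $\mathbb{C}((x_1,\dots,x_n))$ a $C_{n-1}^1$ field for every $n$?
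\end{question}

\begin{remark}
Step 3 of Proposition \ref{transport} breaks down in characteristic zero. Because of the trace, ideals of a normal domain containing $\mathbb{Q}$ are contracted from all its finite extensions.
\end{remark}

\begin{question}
Can the words ``away from $p$'' be removed from Theorem \ref{C}(i)?
\end{question}

\begin{remark}
The extensions provided by the theorem of Hochster and Huneke generally have degree divisible by $p$, so this would need a different argument.
\end{remark}

\end{document}
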